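\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defin}{Definition}[section]

\newcommand{\REV}{\mathsf{Rev}}
\newcommand{\SREV}{\mathsf{SRev}}
\newcommand{\BREV}{\mathsf{BRev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\title{Nearly Tight Revenue Bounds for Selling Multiple Correlated Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much revenue is lost by selling $n$ correlated items to one additive buyer either separately or as a single bundle. For common base-value distributions, Bateni, Dehghani, Hajiaghayi, and Seddighin proved that the better of these two mechanisms is a $12$-approximation. We show that the worst-case ratio lies between $3.17$ and $3.4$. The upper bound follows from a new inequality for independent items, $\REV\le\SREV+\frac75\BREV$. This inequality also lowers the best known ratio for independent items from $2.5$ to $2.4$. In particular, a common base value makes the worst case strictly worse than independence does. More generally, if every item value is a nonnegative linear combination of at most $k$ independent features with arbitrary distributions, then the worst-case ratio lies between $k+1.17$ and $k+1.4$.
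\end{abstract}

\section{Introduction}
Suppose a seller has $n$ items and faces one buyer, whose value for a set is the sum of his values for its items. The seller knows the distribution of these values and wants to maximize her expected revenue. With one item a posted price is optimal \cite{Mye}. With two items, the optimal mechanism may already need lotteries, and its revenue can fall when the values rise \cite{HR}. It is therefore natural to compare the optimal revenue $\REV$ with the revenue $\SREV$ of pricing each item and the revenue $\BREV$ of pricing the grand bundle.

Babaioff, Immorlica, Lucier, and Weinberg \cite{BILW} proved that $\max\{\SREV,\BREV\}$ is a constant fraction of $\REV$ for independent values. Under arbitrary correlation there is no such guarantee \cite{HN13}. Babaioff et al.\ asked about the \emph{common base-value} model, where item $j$ is worth $f_j+b$ for independent $f_1,\dots,f_n,b$. Bateni, Dehghani, Hajiaghayi, and Seddighin \cite{BDHS} answered with a factor of $12$, twice the factor then known for independent items. Their result leads to the following question.
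\begin{itemize}
\item \emph{What is the worst-case ratio of $\REV$ to $\max\{\SREV,\BREV\}$ under a common base value, and how much of it is due to the correlation?}
\end{itemize}
We determine this ratio up to an additive $0.23$ and show that the base value contributes about one unit to it. We reach the same accuracy in the \emph{linear} model of \cite{BDHS}, where the items draw their values from shared independent features. The exact ratio remains open in both models, as it does for independent items.

\section{Related Work}
For independent items, the comparison of $\SREV$ and $\BREV$ with $\REV$ began with Hart and Nisan \cite{HN17}. Li and Yao \cite{LY} introduced the core--tail decomposition, from which Babaioff et al.\ \cite{BILW} obtained a ratio of $6$. Ma and Simchi-Levi \cite{MS} improved it to $5.2$. Cai, Devanur, and Weinberg \cite{CDW} gave a duality framework that bounds $\REV$ by $\SREV$ plus the expected value of all items except the buyer's favorite.

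The ratio fell three times in 2026. Cai et al.\ obtained $3.52$ (see the accounts in \cite{GH,Hua}). Huang \cite{Hua} proved $\REV\le\SREV+\frac{\pi^2}{6}\BREV$, which gives $2.645$. Giannakopoulos and Hahn \cite{GH} obtained $2.5$. Rubinstein's lower bound of $2$ \cite{Rub} was raised to $2.11$ in \cite{Hua} and to $2.19$ in \cite{GH}.

For correlated items, Briest et al.\ \cite{BCKW} and Hart and Nisan \cite{HN13} exhibited unbounded gaps between simple and optimal mechanisms. Chawla, Malec, and Sivan \cite{CMS} studied a common base value for a unit-demand buyer. For an additive buyer, the factor $12$ of \cite{BDHS} is the best bound we have found stated, although Huang's inequality combined with the reduction of \cite{BDHS} gives $2+\pi^2/6\approx3.645$. We know of no earlier lower bound beyond the $2.19$ inherited from independent items. For linear correlations with $k$ features per item, \cite{BDHS} prove a ratio of $O(\log k)$ when the features are identically distributed. In a related model, Eden et al.\ \cite{EFFTW} show that the ratio is $\Theta(d)$ for a buyer with complementarities of degree $d$.

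\section{Results and Techniques}
Our main result bounds the common base-value ratio from both sides.

\begin{theorem}\label{thm:cbv}
Every common base-value distribution $D$ satisfies
\[
\REV(D)\le 2\,\SREV(D)+\tfrac75\BREV(D)\le 3.4\max\{\SREV(D),\BREV(D)\}.
\]
Some common base-value distribution $D$ satisfies $\REV(D)>3.17\max\{\SREV(D),\BREV(D)\}$.
\end{theorem}

The upper bound rests on a stronger guarantee for independent items.

\begin{theorem}\label{thm:ind}
Every product distribution $D$ satisfies
\[
\REV(D)\le\SREV(D)+\tfrac75\BREV(D)\le2.4\max\{\SREV(D),\BREV(D)\}.
\]
\end{theorem}

Both sides of Theorem~\ref{thm:cbv} extend to linear correlations, with no assumption on the distributions of the features.

\begin{theorem}\label{thm:lin}
Let $k\ge1$. Every linear distribution $D$ of degree at most $k$ satisfies
\[
\REV(D)\le k\,\SREV(D)+\tfrac75\BREV(D).
\]
Some such distribution satisfies $\REV(D)>(k+1.17)\max\{\SREV(D),\BREV(D)\}$.
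\end{theorem}

The lower bound is new for $k\ge2$. For $k=1$ it is weaker than the $2.19$ of \cite{GH}.

For the upper bound, we first cap every item so that $\SREV$ pays for the value below the caps, and we order the items by their excess over the cap. This step is due to Giannakopoulos and Hahn \cite{GH}. Their bound, like that of \cite{CDW}, discards the contribution of the top item. We represent the values by a Poisson process and show that the buyer's remaining utility pays for part of the second contribution as well (Section~\ref{sec:dec}). What is left is an average of conditional expectations, and we bound each of them through the Laplace transform of the bundle value (Section~\ref{sec:ind}). Exponential weights are also used in \cite{GH}. As in \cite{Hua}, the last step compares the bundle with an equal-revenue variable.

For the lower bound, we collect revenue from three sources. The first is a large family of rarely valued items. The second is a family whose total value is almost constant, as in \cite{Rub}. The third is the base value, which we place at a much larger scale, in the spirit of \cite{BCKW,HN13}. The first two families are sold through options that each contain a negligible fraction of the items, so a buyer with a high base value still pays almost his full value for the grand bundle. This gives a ratio of $3$. The further $0.17$ comes from decomposing the equal-revenue distribution exactly into rarely valued items and selling them with an entry fee (Section~\ref{sec:cbv}).

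\section{Preliminaries}
The buyer's values $v\in\mathbb R_+^n$ are drawn from $D$. A mechanism consists of an allocation $q(v)\in[0,1]^n$ and a payment $p(v)$, defined for all $v\in\mathbb R_+^n$. It is truthful and individually rational, so the utility $u(v)=v\cdot q(v)-p(v)$ satisfies $u(v)\ge0$ and $u(v)\ge v\cdot q(v')-p(v')$ for all $v,v'$. Hence $u$ is convex, $q(v)$ is a subgradient at $v$, and $u$ is nondecreasing and $1$-Lipschitz in each coordinate. Since $p(v)\ge p(0)$ and $p(0)\le0$, we may subtract $p(0)$ from all payments and assume $p\ge0$. We use the following notation.
\begin{itemize}
\item $\REV(D)$: the supremum of $\E[p(v)]$ over mechanisms. For one item of value $X$ it equals $\REV(X)=\sup_t t\Pr[X\ge t]$ \cite{Mye}.
\item $\SREV(D)=\sum_j\REV(v_j)$: the revenue of separate selling.
\item $\BREV(D)=\REV(\sum_jv_j)$: the revenue of grand bundling.
\end{itemize}

\begin{defin}
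A distribution is \emph{common base-value} if $v_j=f_j+b$ for independent nonnegative variables $f_1,\dots,f_n,b$.
\end{defin}

\begin{defin}
A distribution is \emph{linear} if $v_j=\sum_iM_{ij}f_i$ for a fixed nonnegative matrix $M$ and finitely many independent nonnegative \emph{features} $f_i$. Its \emph{degree} is the largest number of nonzero coefficients $M_{ij}$ belonging to one item $j$.
\end{defin}

Thus a common base-value distribution is linear of degree at most $2$.

Throughout, $Q$ is the \emph{equal-revenue} variable, with $\Pr[Q\ge t]=1/t$ for $t\ge1$. For $s>0$ put
\begin{equation}\label{eq:phi}
L(s)=\E e^{-s(Q-1)}=1-se^sE_1(s),\qquad \phi(s)=-\ln L(s),\qquad \alpha(s)=\phi(s)-s\phi'(s),
\end{equation}
where $E_1(s)=\int_s^\infty e^{-t}\,dt/t$. The function $\phi$ is increasing and concave, and $\phi(0+)=\alpha(0+)=0$. Differentiation gives
\begin{equation}\label{eq:ode}
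s\big(L(s)-L'(s)\big)+L(s)=1 .
\end{equation}

We use two standard facts about a Poisson process $\Pi$ with non-atomic intensity $\Lambda$ \cite{LP}. For nonnegative measurable $h$,
\[
\E e^{-\sum_{\omega\in\Pi}h(\omega)}=e^{-\int(1-e^{-h})\,d\Lambda},
\qquad
\E\sum_{\omega\in\Pi}h(\omega,\Pi\setminus\omega)=\int\E\,h(\omega,\Pi)\,\Lambda(d\omega).
\]
The second identity is the \emph{Mecke formula}. We write $x\wedge y$ and $x\vee y$ for the minimum and maximum, $x^+=x\vee0$, and $\E[X;A]=\E[X\one_A]$.

\section{The Excess Decomposition Technique}\label{sec:dec}
In this section the item values $X_1,\dots,X_n$ are independent and bounded, and $0<\Pr[X_i=0]<1$ for every $i$. The last two assumptions are removed in Section~\ref{sec:ind}. We use the following objects.
\begin{itemize}
\item $r_i=\REV(X_i)$.
\item $a_i>0$: a \emph{cap} with $\E[X_i\wedge a_i]=r_i$. It exists because $0<r_i\le\E X_i$.
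\item $Z_i=(X_i-a_i)^+$: the \emph{excess} of item $i$.
\item $\Delta_i=u(X)-u(X_i\wedge a_i,X_{-i})$: the utility due to this excess in a given mechanism.
\end{itemize}
Lemma~\ref{lem:cap} is the capping step of \cite{GH}, in a form that keeps track of the buyer's utility. Lemma~\ref{lem:two} makes use of this utility, and Lemma~\ref{lem:dec} states the resulting bound.

\begin{lemma}\label{lem:cap}
Every mechanism satisfies $\E\,p(X)\le\SREV+\E\big[\sum_i\Delta_i-u(X)\big]$.
\end{lemma}
\begin{proof}
Fix $i$ and $X_{-i}$, and let $g(x)=u(x,X_{-i})$. We can write $g(x)=g(0)+\int(x-t)^+\mu(dt)$ for a measure $\mu$ on $[0,\infty)$ of mass at most $1$, and $q_i(x,X_{-i})\le\mu([0,x])$. For each $t\ge0$,
\[
\E[X_i;X_i\ge t]-\E\big[(X_i-t)^+-(X_i\wedge a_i-t)^+\big]
=t\Pr[X_i\ge t]+\E(X_i\wedge a_i-t)^+ .
\]
If $t\ge a_i$, the right side is $t\Pr[X_i\ge t]\le r_i$. If $t<a_i$, it is $\E[X_i\wedge a_i;X_i\ge t]\le r_i$. Integrating against $\mu$ and averaging over $X_{-i}$ gives $\E[X_iq_i(X)]\le r_i+\E\Delta_i$. Now sum over $i$ and use $p=X\cdot q-u$.
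\end{proof}

We next represent the values by a Poisson process. Let $\Lambda_i$ be the finite measure on $(0,\infty)$ with $\Lambda_i((x,\infty))=-\ln\Pr[X_i\le x]$. Let $\Pi$ be a Poisson process of points $\omega=(i,x,\xi)$ whose intensity $\Lambda$ is $\Lambda_i(dx)\,d\xi$ for each item $i$, with $\xi\in[0,1]$. We call $x$ the value of the point and $(x-a_i)^+$ its excess. The largest value among the points of item $i$, taken to be $0$ if there are none, has the law of $X_i$. These maxima are independent, so we identify them with the $X_i$.

Order the space of points by decreasing $x-a_i$, breaking ties by $\xi$. The \emph{rank} $\lambda(\omega)$ is the $\Lambda$-measure of the set of points preceding $\omega$. List $\Pi$ in this order as $\omega_1,\dots,\omega_N$. The remaining ties have measure zero, so the ranks $\lambda_1<\dots<\lambda_N$ form a Poisson process of rate one on a bounded interval starting at $0$.

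Suppose $\omega_\ell$ belongs to item $i$ and has value $x$. Let $x^-$ be the value of the next point of item $i$, or $0$ if there is none. Define
\[
g_\ell=(x\vee a_i)-(x^-\vee a_i),\qquad
d_\ell=u(x\vee a_i,X_{-i})-u(x^-\vee a_i,X_{-i}).
\]
Then $0\le d_\ell\le g_\ell$, and telescoping within each item gives $\sum_\ell d_\ell=\sum_i\Delta_i$. Terms with $\ell>N$ are read as $0$.

\begin{lemma}\label{lem:two}
$\E\,u(X)\ge\E\big[d_1+(1\wedge\lambda_1)\,d_2\big]$.
\end{lemma}
\begin{proof}
For a finite set $Y$ of points, let $U(Y)$ be the utility at the value vector that $Y$ represents. In the notation above,
\[
d_\ell\le u(x,X_{-i})-u(x^-,X_{-i}).
\]
Indeed, $d_\ell=0$ if $x\le a_i$, and otherwise the inequality follows from monotonicity of $u$. In particular $d_1\le U(\Pi)-U(\Pi\setminus\omega_1)$. Since $u$ is nonnegative and monotone, we also have $d_2\le U(\Pi)$. The Mecke formula gives
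\[
\E[U(\Pi\setminus\omega_1);N\ge1]
=\int\E\big[U(\Pi);\ \omega\text{ precedes all of }\Pi\big]\Lambda(d\omega)
\ge\E[\lambda_1U(\Pi);N\ge1].
\]
Therefore $\E\,U(\Pi)\ge\E\,d_1+\E[\lambda_1d_2]$, which implies the claim.
\end{proof}

For $y\ge0$, let $Z_i^y$ be the largest excess among the points of item $i$ with rank at least $y$, or $0$ if there are none. Put $c(y)=\sum_i\E Z_i^y$. Let $K$ be a positive random variable whose tail is the decreasing function
\begin{equation}\label{eq:K}
\Pr[K>y]=e^{-y}\Big(1+\int_0^y(1\wedge t)\,dt\Big)=
\begin{cases}e^{-y}(1+y^2/2),&0\le y\le1,\\ e^{-y}(y+1/2),&y\ge1.\end{cases}
\end{equation}

\begin{lemma}[Excess decomposition]\label{lem:dec}
$\REV\le\SREV+\E\,c(K)$.
\end{lemma}
\begin{proof}
Set $w_1=1$, $w_2=1\wedge\lambda_1$, and $w_\ell=0$ for $\ell\ge3$. By Lemmas~\ref{lem:cap} and~\ref{lem:two},
\[
\E\,p(X)-\SREV\le\E\sum_\ell(1-w_\ell)d_\ell\le\E\sum_\ell(1-w_\ell)g_\ell .
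\]
Insert a point $\omega$ of rank $y$ into $\Pi$. Its weight $w$ depends only on the points before it, and its gap $g$ depends only on $\omega$ and the points after it. Hence the two are independent. The weight is $1$ if no point precedes $\omega$, it is $1\wedge t$ if exactly one point does and has rank $t$, and it is $0$ otherwise. Its mean is therefore $\Pr[K>y]$. Write $\bar g(\omega)$ for the mean gap, and take $K$ independent of $\Pi$. Two applications of the Mecke formula give
\[
\E\sum_\ell(1-w_\ell)g_\ell=\int\Pr[K\le\lambda(\omega)]\,\bar g(\omega)\,\Lambda(d\omega)
=\E\sum_{\ell:\,\lambda_\ell\ge K}g_\ell .
\]
The last sum telescopes to $\sum_iZ_i^K$.
\end{proof}

\section{Independent Distributions}\label{sec:ind}
In this section we prove Theorem~\ref{thm:ind} by showing that $\E\,c(K)\le\frac75\BREV$. We first compare the excess of one item with the Laplace transform of its value. We then combine the items to bound $c(y)$ for every $y$, and finally average over $K$. The three lemmas keep the assumptions of Section~\ref{sec:dec}.

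\begin{lemma}\label{lem:scalar}
Let $F(x)=1-\frac12e^{-2x/5}-\frac12e^{-8x/5}$. For every item $i$ and every $\tau>0$,
\[
\E[Z_i\wedge\tau]\le\tau\,\E F(X_i/\tau).
\]
\end{lemma}
\begin{proof}
Scale so that $\tau=1$, and drop the index $i$. The function $F$ is concave, with $F(0)=0$ and $0\le F'\le1$. Hence $\E F(X\wedge a)\ge rF(a)/a$. Since $\Pr[X>t]\le r/t$,
\[
\E F(X)-\E[Z\wedge1]\ge\E F(X\wedge a)-\int_a^{a+1}(1-F'(t))\Pr[X>t]\,dt\ge rH(a),
\]
where
\[
H(a)=\frac{F(a)}a-\int_a^{a+1}\frac{1-F'(t)}t\,dt .
\]
It remains to show that $H(a)\ge0$. Let $\sigma$ be uniform on $\{2/5,8/5\}$. Then
\[
\frac{F(a)}a=\int_0^\infty e^{-ax}\Pr[\sigma>x]\,dx,\qquad
\frac{1-F'(t)}t=\int_0^\infty e^{-tx}\,\E[\sigma;\sigma>x]\,dx .
\]
With $\eta(x)=(1-e^{-x})/x$, this gives
\[
H(a)=\int_0^{8/5}e^{-ax}h(x)\,dx,\qquad
h(x)=\begin{cases}1-\eta(x),&x<2/5,\\ \frac12-\frac45\eta(x),&x>2/5.\end{cases}
\]
The function $\eta$ decreases from $1$, and $\eta(1)>5/8>\eta(3/2)$. So there is $x_0\in(1,3/2)$ such that $h$ is negative on $(2/5,x_0)$ and positive outside $[2/5,x_0]$. Let $\ell$ be the affine function that agrees with $e^{-ax}$ at $2/5$ and $x_0$. By convexity, $(e^{-ax}-\ell(x))h(x)\ge0$. Write $\ell(x)=e^{-ax_0}+b(x_0-x)$, where $b>0$. Then
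\[
H(a)\ge\int_0^{3/2}\ell(x)h(x)\,dx=e^{-ax_0}I_0+b\,(x_0I_0-I_1),
\]
where
\begin{align*}
I_0&=\int_0^{3/2}h=\frac{19}{20}-\frac15\int_0^{2/5}\eta-\frac45\int_0^{3/2}\eta=0.0111\ldots,\\
I_1&=\int_0^{3/2}xh(x)\,dx=\frac{129}{400}-\frac15e^{-2/5}-\frac45e^{-3/2}=0.0099\ldots.
\end{align*}
Since $x_0>1$ and $I_0>I_1>0$, we get $H(a)>0$.
\end{proof}

Define $\Psi(t)=t+\frac12\phi(2t/5)+\frac12\phi(8t/5)$. Call a pair $(A,C)$ of nonnegative numbers \emph{admissible} if $\Psi(t)\le A+Ct$ for all $t>0$. Convex combinations of admissible pairs are admissible, and increasing either coordinate preserves admissibility.

\begin{lemma}\label{lem:level}
Suppose $\BREV\le1$. If $(A,C)$ is admissible and $y\ge A>0$, then $c(y)\le C$.
\end{lemma}
\begin{proof}
We may assume $c(y)>0$. Excesses are nonincreasing along the order. So there is $\tau>0$ such that points of rank below $y$ have excess at least $\tau$, and all other points have excess at most $\tau$.

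Let $y_i$ be the measure of the points of item $i$ with rank below $y$, so that $\sum_iy_i=y$. If $\Pi$ contains such a point, then $Z_i\wedge\tau=\tau$. Otherwise $Z_i\wedge\tau=Z_i^y$. The second event has probability $e^{-y_i}$ and is independent of $Z_i^y$. Put $t=1/\tau$. Lemma~\ref{lem:scalar} and the AM--GM inequality give
\[
e^{-y_i-t\E Z_i^y}\ge e^{-y_i}\big(1-t\,\E Z_i^y\big)=1-t\,\E[Z_i\wedge\tau]
\ge\sqrt{\E e^{-2tX_i/5}\;\E e^{-8tX_i/5}} .
\]
Multiply over $i$, and let $S=\sum_iX_i$. Since $\BREV\le1$, the variable $Q$ stochastically dominates $S$. Thus
\[
e^{-y-tc(y)}\ge\sqrt{\E e^{-2tS/5}\;\E e^{-8tS/5}}\ge e^{-\Psi(t)}\ge e^{-A-Ct}.
\]
As $y\ge A$, we conclude that $c(y)\le C$.
\end{proof}

What remains is a calculation about the fixed function $\phi$.

\begin{table}[t]
\centering\small
\begin{tabular}{c|ccc|ccc}
$s$&$\phi(s)$&$\alpha(s)$&$\phi'(s)$&$A_j$&$C_j$&$J_j$\\\hline
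1/4096&0.00189&0.00024&6.75735&0.0006&6.6725&0.0020\\
1/1024&0.00623&0.00096&5.40121&0.0024&5.3528&0.0069\\
1/256&0.01969&0.00371&4.09058&0.0088&4.1183&0.0072\\
1/128&0.03430&0.00722&3.46682&0.0168&3.5536&0.0122\\
1/64&0.05879&0.01386&2.87512&0.0312&3.0366&0.0195\\
1/32&0.09886&0.02620&2.32521&0.0570&2.5762&0.0154\\
3/64&0.13268&0.03767&2.02688&0.0801&2.3359&0.0131\\
1/16&0.16270&0.04852&1.82695&0.1013&2.1791&0.0216\\
3/32&0.21533&0.06881&1.56294&0.1400&1.9777&0.0175\\
1/8&0.26130&0.08768&1.38891&0.1749&1.8488&0.0274\\
3/16&0.34045&0.12237&1.16311&0.2371&1.6868&0.0209\\
1/4&0.40830&0.15404&1.01704&0.2920&1.5854&0.0307\\
3/8&0.52280&0.21106&0.83130&0.3874&1.4609&0.0219\\
1/2&0.61888&0.26203&0.71371&0.4695&1.3851&0.0301\\
3/4&0.77735&0.35165&0.56759&0.6082&1.2945&0.0200\\
1&0.90720&0.42982&0.47738&0.7242&1.2409&0.0255\\
3/2&1.11592&0.56355&0.36824&0.9139&1.1789&0.0159\\
2&1.28250&0.67685&0.30282&1.0677&1.1433&0.0194\\
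3&1.54295&0.86456&0.22613&1.3112&1.1034&0.0118\\
4&1.74516&1.01835&0.18170&1.5023&1.0813&0.0227\\
6&2.05265&1.26414&0.13142&&&\\
8&2.28511&1.45834&0.10335&2.0195&1.0443&0.0151\\
12&2.62989&1.75765&0.07269&&&\\
16&2.88472&1.98614&0.05616&2.6025&1.0234&0.0092\\
32&3.52472&2.58052&0.02951&3.2316&1.0121&\\
64&4.18921&3.21866&0.01516&&&\\
128&4.86742&3.88257&0.00769&&&
\end{tabular}
\caption{The functions in \eqref{eq:phi}, to within $10^{-5}$. By \eqref{eq:ode}, $\phi'(s)=(1/L(s)-1)/s-1$. The last three columns are used in Lemma~\ref{lem:num} and are rounded upward.}
\label{tab}
\end{table}

\begin{lemma}\label{lem:num}
If $\BREV\le1$, then $\E\,c(K)<7/5$.
\end{lemma}
\begin{proof}
Concavity gives $\phi(x)\le\alpha(s)+x\phi'(s)$ for all $x,s>0$. Apply this at $s$ to $\phi(2t/5)$ and at $4s$ to $\phi(8t/5)$. It follows that
\begin{equation}\label{eq:pair}
\Big(\tfrac12\alpha(s)+\tfrac12\alpha(4s),\ \ 1+\tfrac15\phi'(s)+\tfrac45\phi'(4s)\Big)
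\end{equation}
is admissible. Table~\ref{tab} lists $23$ such pairs $(A_0,C_0),\dots,(A_{22},C_{22})$, rounded upward. Let $\hat c$ interpolate them linearly, with $\hat c=C_0$ before $A_0$ and $\hat c=C_{22}$ after $A_{22}$. By Lemma~\ref{lem:level}, $c(y)\le\hat c(y)$ for all $y\ge A_0$.

By \eqref{eq:K}, the function $\Theta(y)=\int_0^y\Pr[K\le t]\,dt$ is
\[
\Theta(y)=\begin{cases}y-2+e^{-y}(2+y+y^2/2),&y\le1,\\ y-2+e^{-1}+e^{-y}(y+3/2),&y\ge1.\end{cases}
\]
Integration by parts yields
\[
\E\,\hat c(K)=C_{22}+\sum_{j=0}^{21}J_j,\qquad
J_j=(C_j-C_{j+1})\,\frac{\Theta(A_{j+1})-\Theta(A_j)}{A_{j+1}-A_j}.
\]
The last column of the table sums to $0.3860$, so $\E\,\hat c(K)\le1.3981$.

Now let $0<y<A_0$ and $x=1/(1-e^{-y})$. The event $Q\le x$ has probability $e^{-y}$, and $\E[Q\mid Q\le x]=e^y\ln x$. Jensen's inequality on this event gives $s+\phi(s)\le y+se^y\ln x$ for all $s>0$. Hence $(y,e^y\ln x)$ is admissible, and
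\[
c(y)\le e^y\big(\ln(1/y)+y\big)\le1.001\ln(1/y).
\]
On $(0,A_0)$ the last expression exceeds $C_0$, and the density of $K$ is at most $1$. Therefore
\[
\E\,c(K)\le1.3981+\int_0^{0.0006}\big(1.001\ln(1/y)-6.6725\big)\,dy<1.3981+0.0011<1.4.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Under the assumptions of Section~\ref{sec:dec}, scale so that $\BREV=1$ and apply Lemmas~\ref{lem:dec} and~\ref{lem:num}. Items that are almost surely worth $0$ can be ignored.

For general independent values and $h>1$, let $X_i'=X_i\one[X_i\le h]B_i$, where the $B_i$ are independent Bernoulli variables of mean $1-1/h$. These values are bounded and have atoms at $0$, and their $\SREV$ and $\BREV$ are at most those of $D$. So every mechanism with $p\ge0$ satisfies
\[
(1-1/h)^n\,\E\big[p(X);\max_iX_i\le h\big]\le\E\,p(X')\le\SREV(D)+\tfrac75\BREV(D).
\]
Let $h\to\infty$ and use monotone convergence.
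\end{proof}

\section{Common Base-Value Distributions}\label{sec:cbv}
In this section we prove Theorem~\ref{thm:cbv}.

\subsection{Upper Bound}
Following \cite{BDHS}, we let the seller sell the features themselves. We merge all occurrences of a feature into a single item, so that the new items are independent. The lemma is stated for general linear distributions, and its case $k=2$ is the upper bound of Theorem~\ref{thm:cbv}.

\begin{lemma}\label{lem:red}
If $D$ is linear of degree at most $k$, then $\REV(D)\le k\,\SREV(D)+\frac75\BREV(D)$.
\end{lemma}
\begin{proof}
Let $M_i=\sum_jM_{ij}$, and discard the features with $M_i=0$. Let $D'$ be the product distribution of the values $X_i=M_if_i$. A report $X$ determines $f$ and hence $v$. Given a mechanism $(q,p)$ for $D$, allocate new item $i$ with probability $q_i'=\sum_jM_{ij}q_j(v)/M_i$ and charge $p(v)$. Every type values this allocation exactly as it valued $q(v)$. So the new mechanism is truthful and individually rational, and $\REV(D)\le\REV(D')$.

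The total values agree, so $\BREV(D')=\BREV(D)$. Since $v_j\ge M_{ij}f_i$, we have $\REV(v_j)\ge M_{ij}\REV(f_i)$. Hence
\[
\SREV(D')=\sum_j\sum_iM_{ij}\REV(f_i)\le k\sum_j\REV(v_j)=k\,\SREV(D).
\]
Now apply Theorem~\ref{thm:ind} to $D'$.
\end{proof}

\subsection{Lower Bound}
We first write $Q-1$ as a Poisson sum of scaled equal-revenue variables (Lemma~\ref{lem:levy}), and then sell the summands with an entry fee (Lemma~\ref{lem:fee}). Lemma~\ref{lem:base} turns this into a finite independent instance, and Lemma~\ref{lem:layer} adds the base value. The infinite divisibility of $Q-1$ is classical \cite{Tho}. We need the following more specific form of it.

\begin{lemma}\label{lem:levy}
There is a probability measure $m$ on $(0,\infty)$, with a positive continuous density, such that
\begin{equation}\label{eq:levy}
\phi(s)=\int\E\big[1-e^{-saQ}\big]\,\frac{m(da)}a\qquad(s>0).
\end{equation}
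Moreover, $\alpha$ is increasing and concave.
\end{lemma}
\begin{proof}
Let $f(t)=(1+t)^{-2}$ be the density of $Q-1$. Write $*$ for convolution on $[0,\infty)$, and let $\kappa$ solve the renewal equation $\kappa=(tf)'+\kappa*(-f')$. Here $-f'$ is a smooth probability density and $(tf)'$ is smooth and bounded. So $\kappa$ is smooth, grows at most linearly, and has $\kappa(0)=1$. Its Laplace transform satisfies $\hat\kappa=-sL'+(1-sL)\hat\kappa$, which gives $\hat\kappa=\phi'$.

From $(1+t)^2f=1$ we get $s(L-2L'+L'')=1$. Subtracting \eqref{eq:ode} and dividing by $sL$ gives $-\phi''+\phi'+(\phi')^2=1/s$. Inverting the transform,
\begin{equation}\label{eq:kappa}
(1+t)\kappa+\kappa*\kappa=1 .
\end{equation}
One differentiation of \eqref{eq:kappa} shows that $\kappa'(0)=-2$, and a second shows that
\[
\big((1+t)^4\kappa'\big)'=-(1+t)^3\,(\kappa'*\kappa').
\]
Up to a first zero of $\kappa'$ the right side is nonpositive, so $(1+t)^4\kappa'\le-2$ there. Hence no such zero exists, and $\kappa'<0$ everywhere.

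Let $m(t)=t\kappa(t)$. Multiplying \eqref{eq:kappa} by $t$ gives $(1+t)m+2\,m*\kappa=t$. We have $m(0)=0$ and $m'(0)=1$, and two differentiations give
\[
\big((1+t)^4m'\big)'=2(1+t)^3\,\big(m'*(-\kappa')\big).
\]
The same first-zero argument shows that $m'>0$ everywhere. So $m$ is the distribution function of a measure, which we also call $m$, and
\[
\int e^{-sa}m(da)=-s\phi''(s)=1-s\phi'(s)\big(1+\phi'(s)\big).
\]
As $s\to0$ we have $\phi'(s)=O(\ln(1/s))$, so $m$ has mass $1$. Since $\alpha'=-s\phi''$, the same identity shows that $\alpha'$ is positive and decreasing. Finally, integrating $\phi'=\hat\kappa$ gives
\[
\phi(s)=\int_0^\infty(1-e^{-st})\frac{m(t)}{t^2}\,dt=\int m(da)\int_a^\infty(1-e^{-st})\frac{dt}{t^2},
\]
which is \eqref{eq:levy}.
\end{proof}

From now on, $\Pi$ is a Poisson process of pairs $(a,x)$ with intensity $m(da)\,\one[x>a]\,dx/x^2$. By Lemma~\ref{lem:levy}, $\sum_\Pi x$ has the law of $Q-1$. We think of a point as an item of value $x$ and price $a$, available after paying an entry fee $P$. The buyer's surplus before the fee is $W=\sum_\Pi(x-a)$, and the revenue is
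\[
R(P)=\E\Big[P+\sum_\Pi a\,;\ W>P\Big].
\]

\begin{lemma}\label{lem:fee}
There is a fee $P>0$ with $R(P)>1.17$.
\end{lemma}
\begin{proof}
We have $\E e^{-sW}=e^{-\chi(s)}$, where $\chi(s)=\int(1-L(as))\,m(da)/a$. By \eqref{eq:ode},
\[
\int L(as)\,m(da)=\frac{\chi(s)}s-\chi'(s).
\]
Average $R$ over an exponential fee, and apply the Mecke formula to $\sum_\Pi a$. This gives
\begin{align*}
\int_0^\infty se^{-sP}R(P)\,dP
&=\frac{\E\big[1-e^{-sW}(1+sW)\big]}s+\int\big(1-e^{-\chi(s)}L(as)\big)\,m(da)\\
&=1+\frac{1-e^{-\chi(s)}(1+\chi(s))}s .
\end{align*}
Divide by $s$ and differentiate at $s=1$. With $\chi_1=\chi(1)$ and $\beta=\chi(1)-\chi'(1)$, we obtain
\begin{equation}\label{eq:gamma}
\int_0^\infty Pe^{-P}R(P)\,dP=3-e^{-\chi_1}\big(2+2\chi_1+\chi_1^2-\beta\chi_1\big).
\end{equation}

Let $Y$ be independent of $Q$, with $\Pr[Y>t]=(1+t)^{-2}$. Since $1/Q$ is uniform on $(0,1)$, we have $\Pr[YQ>t]=1/(1+t)$. So $YQ$ has the law of $Q-1$, and \eqref{eq:levy} gives $\chi(s)=\E\,\phi(sY)$. Hence $\chi_1=\E\,\phi(Y)$ and $\beta=\E\,\alpha(Y)$.

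An increasing concave function $h$ with $h(0)=0$ lies above its chords. So for any nodes $0=s_0<s_1<\dots<s_\ell$,
\[
\E\,h(Y)\ge\sum_{j<\ell}\frac{h(s_{j+1})-h(s_j)}{(1+s_j)(1+s_{j+1})}.
\]
Taking the nodes in Table~\ref{tab} yields $\chi_1\ge0.6666$ and $\beta\ge0.3205$. The right side of \eqref{eq:gamma} increases with $\beta$, and at $\beta=0.3205$ it increases with $\chi_1$. It is therefore at least its value at $(0.6666,0.3205)$, which is $1.1701\ldots$. Since $Pe^{-P}$ is a probability density, some fee has $R(P)>1.17$.
\end{proof}

A \emph{menu of width $T$} is a list of sets of at most $T$ items with nonnegative prices, from which the buyer takes at most one set.

\begin{lemma}\label{lem:base}
There is a constant $R_0>1.17$ with the following property. For each $\varepsilon\in(0,1)$ there are integers $d$ and $T$ such that, for all large $n$, some bounded product distribution on $n+d$ items satisfies:
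\begin{enumerate}
\item each of the first $n$ items has revenue at most $1/n$, and the other $d$ items have total revenue at most $\varepsilon$;
\item $\BREV\le1+2\varepsilon$;
\item some menu of width $T$ earns at least $R_0+1-2\varepsilon$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $P$ and $R_0$ with $R(P)>R_0>1.17$. Let $\Pi_\delta$ be the almost surely finite set of points of $\Pi$ with $a\in[\delta,1/\delta]$. Let $\mathcal E$ be the event that $|\Pi_\delta|\le T_0$ and $\sum_{\Pi_\delta}(x-a)>P$. By monotone convergence we can fix $\delta>0$ and $T_0$ so that
\begin{equation}\label{eq:trunc}
\E\Big[P+\sum_{\Pi_\delta}a\,;\ \mathcal E\Big]>R_0 .
\end{equation}

\emph{The first $n$ items.} Split $(0,\infty)$ into intervals $I_1,\dots,I_n$ of $m$-measure $1/n$. Let $f_j$ be the largest $x$ among the points of $\Pi_\delta$ with $a\in I_j$, capped at $1/\delta+P+1$. Set $f_j=0$ if there is no such point. These values are independent and bounded. They satisfy $\Pr[f_j\ge t]\le1/(nt)$ and $\sum_jf_j\le\sum_\Pi x$.

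Give item $j$ the price $\delta\vee\inf I_j$. Offer every nonempty set of at most $T_0$ of these items for $P$ plus the sum of its prices. The density of $m$ is positive and continuous, so the mesh of the partition on $[\delta,1/\delta]$ tends to $0$. Thus, almost surely, the points of $\Pi_\delta$ lie in distinct intervals for all large $n$. The price of the item holding a point $(a,x)$ is at most $a$ and converges to $a$. On $\mathcal E$ the buyer then takes exactly the items with $f_j>0$. The cap does not affect this, because a capped item alone has surplus above $P$. By Fatou's lemma and \eqref{eq:trunc}, this menu earns at least $R_0$ for all large $n$.

\emph{The other $d$ items.} Add $d$ independent items, each distributed as $(Q\wedge e^{1/\varepsilon})/(d(1+1/\varepsilon))$. Their revenues sum to $1/(1+1/\varepsilon)\le\varepsilon$. Their total value $G$ has mean $1$, and its variance tends to $0$ as $d\to\infty$. For large $d$, selling them as one bundle at price $1-\varepsilon$ earns at least $1-2\varepsilon$. Allowing this purchase alongside the first menu gives a menu of width $T=T_0+d$ with the revenue in item~3.

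\emph{The grand bundle.} The total value is stochastically dominated by $G+Q-1$, with $Q$ independent of $G$. If $G+Q-1\ge t$ and $G\le1+\varepsilon$, then $Q\ge t-\varepsilon$. In any case, $G+Q-1\ge t$ implies $Q\ge t/2$ or $G\ge t/2$. So for every $t>0$,
\[
t\Pr[G+Q-1\ge t]\le1+\varepsilon+2\Pr[G>1+\varepsilon]+2\,\E[G;G>1+\varepsilon].
\]
This is at most $1+2\varepsilon$ once $d$ is large. The choice of $d$ does not depend on $n$.
\end{proof}

The next lemma adds almost one unit of revenue, and it leaves the simple mechanisms almost unchanged when they already earn one unit in the way described by Lemma~\ref{lem:base}.

\begin{lemma}\label{lem:layer}
Let $v\sim D$ be a bounded value vector on $N$ items, and suppose a menu of width $T$ earns $R$. Let $h\ge3$ be an integer such that $hT$ divides $N$. Split the items into blocks of size $hT$. For each block, add to all of its items one new independent feature, equal to $H$ with probability $1/(NH)$ and to $0$ otherwise. Call the result $v'\sim D'$. Then, as $H\to\infty$:
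\begin{enumerate}
\item $\REV(v_j')\le\max\{\REV(v_j),1/N\}+o(1)$ for every $j$;
\item $\BREV(D')\le\max\{\BREV(D),1\}+o(1)$;
\item some menu of width $hT$ earns at least $R+1-2/h-o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $B$ bound the old item values. Call a block \emph{active} if its feature equals $H$. Some block is active with probability $O(1/H)$.

A price of at most $B$ for item $j$ earns at most $\REV(v_j)+B/(NH)$. A higher price earns at most $(B+H)/(NH)$. This proves item~1.

A bundle price of at most $NB$ earns at most $\BREV(D)+O(1/H)$. A higher price is accepted only if some block is active, so it earns at most the expected total value on that event. The new features contribute exactly $1$ to this expectation, and the old values contribute $O(1/H)$. This proves item~2.

For item~3, keep the old menu and also offer each block at price $(h-2)TH$. Let $H$ be large. Then an inactive block has negative utility, so a buyer with no active block chooses as before. A buyer with exactly one active block gets utility at least $2TH$ from it, and at most $T(H+B)<2TH$ from any old option. He therefore buys that block. Exactly one block is active with probability $(1-o(1))/(hTH)$, so these buyers contribute $1-2/h-o(1)$. All other payments are nonnegative.
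\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cbv}]
The upper bound is Lemma~\ref{lem:red} with $k=2$. For the lower bound, fix $\varepsilon$ and take $d,T$ from Lemma~\ref{lem:base}. For a large integer $h$, use the instance of that lemma with $N=n+d=hT$ items. Apply Lemma~\ref{lem:layer}. There is only one block, so the resulting distribution $D$ is common base-value. For large $H$ it satisfies
\[
\SREV(D)\le1+2\varepsilon+d/N,\qquad \BREV(D)\le1+3\varepsilon,\qquad \REV(D)\ge R_0+2-3\varepsilon-2/h .
\]
Since $R_0>1.17$, the ratio exceeds $3.17$ when $\varepsilon$ is small and $h$ is then taken large.
\end{proof}

\section{Linear Correlations}
The menu produced by Lemma~\ref{lem:layer} again has bounded width. We can therefore repeat the construction, with larger blocks and a larger scale each time.

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
The upper bound is Lemma~\ref{lem:red}. For the lower bound, fix $\varepsilon$ and take $d,T$ from Lemma~\ref{lem:base}. For a large integer $h$, start from its instance with $N=n+d=h^kT$ items. Apply Lemma~\ref{lem:layer} $k-1$ times, with block sizes $hT,h^2T,\dots,h^{k-1}T$. Each application keeps the distribution bounded and adds one feature to every item. So the final distribution $D$ is linear of degree at most $k$. Choosing each $H$ large enough in turn, we obtain
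\[
\SREV(D)\le1+2\varepsilon+d/N,\qquad \BREV(D)\le1+3\varepsilon,
\]
and
\[
\REV(D)\ge R_0+1-3\varepsilon+(k-1)(1-2/h).
\]
Let $h\to\infty$ and then $\varepsilon\to0$. The resulting lower bound on the ratio tends to $k+R_0>k+1.17$.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BILW} M.~Babaioff, N.~Immorlica, B.~Lucier, and S.~M. Weinberg. A simple and approximately optimal mechanism for an additive buyer. \emph{FOCS}, 2014; \emph{J. ACM}, 2020.
\bibitem{BDHS} M.~Bateni, S.~Dehghani, M.~Hajiaghayi, and S.~Seddighin. Revenue maximization for selling multiple correlated items. \emph{ESA}, 2015. arXiv:1412.3187.
\bibitem{BCKW} P.~Briest, S.~Chawla, R.~Kleinberg, and S.~M. Weinberg. Pricing randomized allocations. \emph{SODA}, 2010.
\bibitem{CDW} Y.~Cai, N.~R. Devanur, and S.~M. Weinberg. A duality based unified approach to Bayesian mechanism design. \emph{STOC}, 2016.
\bibitem{CMS} S.~Chawla, D.~Malec, and B.~Sivan. The power of randomness in Bayesian optimal mechanism design. \emph{EC}, 2010.
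\bibitem{EFFTW} A.~Eden, M.~Feldman, O.~Friedler, I.~Talgam-Cohen, and S.~M. Weinberg. A simple and approximately optimal mechanism for a buyer with complements. \emph{EC}, 2017. arXiv:1612.04746.
\bibitem{GH} Y.~Giannakopoulos and J.~Hahn. On the power of determinism in multi-item auctions. arXiv:2609.35711, version of November 2026.
\bibitem{HN13} S.~Hart and N.~Nisan. The menu-size complexity of auctions. \emph{EC}, 2013. arXiv:1304.6116.
\bibitem{HN17} S.~Hart and N.~Nisan. Approximate revenue maximization with multiple items. \emph{J. Economic Theory}, 2017.
\bibitem{HR} S.~Hart and P.~J. Reny. Maximal revenue with multiple goods: nonmonotonicity and other observations. \emph{Theoretical Economics}, 2015.
\bibitem{Hua} Y.~Huang. A Bulow--Klemperer theorem for bundling and improved approximation bounds for simple auctions. arXiv:2610.24973, 2026.
\bibitem{LP} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
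\bibitem{LY} X.~Li and A.~C.-C. Yao. On revenue maximization for selling multiple independently distributed items. \emph{PNAS}, 2013.
\bibitem{MS} W.~Ma and D.~Simchi-Levi. Reaping the benefits of bundling under high production costs. \emph{AISTATS}, 2021.
\bibitem{Mye} R.~B. Myerson. Optimal auction design. \emph{Mathematics of Operations Research}, 1981.
\bibitem{Rub} A.~Rubinstein. On the computational complexity of optimal simple mechanisms. \emph{ITCS}, 2016.
\bibitem{Tho} O.~Thorin. On the infinite divisibility of the Pareto distribution. \emph{Scandinavian Actuarial Journal}, 1977.
\end{thebibliography}

\end{document}
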